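\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\newtheorem{exam}[teo]{Example}

\def\V{\mathcal V}
\def\R{\mathbb R}
\def\O{\Omega}
\def\eps{\varepsilon}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bib}[4]{\bibitem{#1}{\sc#2: }{\it#3. }{#4.}}
\DeclareMathOperator{\dist}{dist}

\title[Optimal potentials in the whole space]{Optimal Potentials for Schr\"odinger Eigenvalues\\ in the Whole Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize increasing, lower semicontinuous functions of the first $k$ eigenvalues of $-\Delta+V$ on $\R^d$ among the potentials $V\ge0$ with $\int\Psi(V)\,dx\le m$, where $\Psi$ is nonincreasing. We show that all these problems are solvable if and only if $\int_1^\infty s^{-3/2}\log^+(1/\Psi(s))\,ds$ is finite, and that in this case there are optimal potentials equal to $+\infty$ outside a ball. For $\Psi(s)=s^{-p}$ this proves two conjectures of Buttazzo, Gerolin, Ruffini and Velichkov for every $p>0$, every $k$ and every dimension.
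\end{abstract}

\maketitle

\noindent\textbf{Keywords:} Schr\"odinger operators, confining potentials, spectral optimization, compact support, strong maximum principle.

\noindent\textbf{2020 Mathematics Subject Classification:} 49J45, 35J10, 49R05, 35P15, 35B50.

\section{Introduction}\label{sintro}

This paper concerns the eigenvalues $\lambda_1(V)\le\lambda_2(V)\le\dots$ of the operator $-\Delta+V(x)$ on $\R^d$, $d\ge1$, for confining potentials $V:\R^d\to[0,+\infty]$. We ask when the problem
\be\label{pb}
\min\Big\{\Phi\big(\lambda_1(V),\dots,\lambda_k(V)\big)\ :\ V\ge0,\ \int_{\R^d}\Psi(V)\,dx\le m\Big\}
\ee
has a solution, and when the \emph{set of finiteness} $\{V<+\infty\}$ of a solution is bounded. Here $m>0$, and the two functions $\Phi$ and $\Psi$ are as follows throughout the paper.

\medskip{\it Cost functionals.} The function $\Phi:(0,+\infty)^k\to\R\cup\{+\infty\}$ is lower semicontinuous and nondecreasing in each variable. We call it \emph{strictly increasing} if $\Phi(\mu)<\Phi(\lambda)$ whenever $\mu_i<\lambda_i$ for all $i$. The costs $\lambda_k$ and $\lambda_1+\dots+\lambda_k$ are strictly increasing in this sense.

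\medskip{\it Constraints.} The function $\Psi:[0,+\infty]\to[0,+\infty]$ is nonincreasing and right-continuous, and $\Psi(+\infty)=0$. On $[0,+\infty)$ it is positive and not identically $+\infty$. It need not be convex, continuous or homogeneous. The model cases are $\Psi(s)=s^{-p}$ and $\Psi(s)=e^{-\alpha s}$.

\medskip

Buttazzo, Gerolin, Ruffini and Velichkov \cite[Theorem 4.1]{bgrv} proved existence in a bounded domain, for increasing $\gamma$-lower semicontinuous costs and strictly decreasing $\Psi$ with convex inverse. In $\R^d$, with $\Psi(s)=s^{-p}$ and $p>0$, they solved the problems for $\lambda_1$ and $\lambda_2$. They conjectured \cite[Section 6]{bgrv} that for every $k$ the problem
\be\label{pbp}
\min\Big\{\lambda_k(V)\ :\ V\ge0,\ \int_{\R^d}V^{-p}\,dx\le1\Big\}
\ee
has a solution, and that its set of finiteness is bounded. Bucur, Buttazzo and Velichkov \cite{bbv} proved both statements for $0<p<1$, through a concentration-compactness principle for measures of finite torsion. To our knowledge the case $p\ge1$, $k\ge3$ has remained open. For the exponential constraint and real-valued potentials, Frank \cite{frank} showed that $\lambda_1$ is minimized by harmonic oscillators, which are finite everywhere. So the answer has to depend on $\Psi$. We prove that it is decided by the condition
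\be\label{L}
\int_1^{+\infty}\log^+\Big(\frac1{\Psi(s)}\Big)\,\frac{ds}{s^{3/2}}<+\infty .
\ee

Section \ref{s2} contains preliminary estimates. In Section \ref{s3} we treat bounded domains and show that, for the costs in \eqref{pb}, the convexity assumption of \cite[Theorem 4.1]{bgrv} can be dropped (Theorem \ref{tbounded}).

In Section \ref{s4} we prove the main result (Theorem \ref{main}): \emph{if \eqref{L} holds, then for every $k$, $m$ and $\Phi$ problem \eqref{pb} has a solution with bounded set of finiteness; if $\Phi$ is strictly increasing, all solutions have this property.} The two conjectures follow for every $p>0$ (Corollary \ref{conj}). The plan of the proof is to cut off a tail, dilate what is left, and so reduce the problem to a fixed ball. This plan is due to Mazzoleni and Pratelli \cite{mp}, who used it for Dirichlet eigenvalues under a volume constraint; see \cite{bucur,bm,mazz} for related results. We carry it out with an iteration of De Giorgi type (such iterations appear also in \cite{bbv}) in which the width of each cut-off is tied to the height of the potential. The sum of the widths is controlled by the integral in \eqref{L}.

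In Section \ref{s5} we show that the condition is necessary (Theorem \ref{tnec}): \emph{if \eqref{L} fails, then for every $m$ the optimal potentials for $\lambda_1$ are finite almost everywhere, and $\lambda_2$ has no minimizer.} Thus \eqref{L} plays the role that V\'azquez's integral condition plays for the strong maximum principle and the compact support principle for semilinear equations \cite{vaz,psz}. Section \ref{s6} collects some remarks and the questions that we leave open.

\section{Potentials, eigenvalues and dilations}\label{s2}

A \emph{potential} is a Lebesgue measurable function $V:\R^d\to[0,+\infty]$. Statements about its set of finiteness are meant up to negligible sets. Integrals without a domain are over $\R^d$, $\|\cdot\|$ is the norm of $L^2(\R^d)$, and $\infty\cdot0=0$. We set
$$Q_V(u)=\int\big(|\nabla u|^2+Vu^2\big)\,dx,\qquad H_V=\big\{u\in H^1(\R^d)\ :\ Q_V(u)<+\infty\big\},$$
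$$M(V;D)=\int_D\Psi(V)\,dx,\qquad M(V)=M(V;\R^d),\qquad \psi=\min\{\Psi,1\}.$$
The eigenvalues are defined by
$$\lambda_i(V)=\inf\Big\{\max_{u\in S,\ \|u\|=1}Q_V(u)\ :\ S\subset H_V\hbox{ a subspace of dimension }i\Big\}.$$
If $H_V=\{0\}$ they are all $+\infty$, and we discard such potentials. Otherwise $H_V$ is infinite dimensional, because a nonzero element can be multiplied by cut-off functions with disjoint supports; then all the $\lambda_i(V)$ are finite. The admissible class in \eqref{pb} is therefore
$$\V_m=\big\{V\ :\ M(V)\le m,\ H_V\ne\{0\}\big\}.$$
It contains the potentials equal to a large constant on a small ball and to $+\infty$ elsewhere.

From now on $\theta=2/(d+2)$.

\begin{lemma}\label{lgn}
There is a constant $C_d>0$ such that, for every potential $V$ with $M(V)<+\infty$, every $u\in H_V$, every measurable set $D$ and every $s\in(0,+\infty)$,
\be\label{gn}
\int_Du^2\,dx\le\frac1s\int Vu^2\,dx+C_d\Big(\frac{M(V;D)}{\psi(s)}\Big)^\theta\|u\|^{2\theta}\|\nabla u\|^{2-2\theta}.
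\ee
\end{lemma}

\begin{proof}
The first term bounds the integral over $\{V\ge s\}$. The set $E=D\cap\{V<s\}$ has measure at most $M(V;D)/\psi(s)$. By the H\"older and Gagliardo--Nirenberg inequalities,
$$\int_Eu^2\,dx\le|E|^\theta\|u\|^2_{L^{2+4/d}}\le C_d|E|^\theta\|u\|^{2\theta}\|\nabla u\|^{2-2\theta}.\qedhere$$
\end{proof}

Let $V\in\V_m$. Taking $D=\R^d\setminus B_R$ in \eqref{gn}, with first $s$ and then $R$ large, and using Rellich's theorem, we see that the Hilbert space $H_V$ embeds compactly in $L^2(\R^d)$. Hence $\lambda_1(V)>0$ and there are eigenfunctions $u_i\in H_V$, orthonormal in $L^2$, with
$$Q_V(u_i,\varphi)=\lambda_i(V)\int u_i\varphi\,dx\qquad\hbox{for all }\varphi\in H_V,$$
where $Q_V(\cdot,\cdot)$ is the bilinear form of $Q_V$. We may take $u_1\ge0$. For $u\in H_V$ and a bounded Lipschitz function $\eta$, expanding the gradients gives
\be\label{ims}
Q_V(\eta u)=Q_V(u,\eta^2u)+\int|\nabla\eta|^2u^2\,dx.
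\ee

Although $\Psi$ is not homogeneous, a gain in the constraint can be converted into a proportional gain in all the eigenvalues.

\begin{lemma}\label{ldil}
For $m,\Lambda>0$ there is $c=c(d,\Psi,m,\Lambda)>0$ with the following property. If $0\le\mu\le m$, $M(V)\le m-\mu$ and $\lambda_k(V)\le\Lambda$, then for some $t\in[1,2]$ the potential $V_t=V(\cdot/t)$ belongs to $\V_m$ and
$$\lambda_i(V_t)\le\lambda_i(V)-c\mu,\qquad i=1,\dots,k.$$
\end{lemma}

\begin{proof}
Let $t=(1-\frac\mu{2m})^{-1/d}$. Then $M(V_t)=t^dM(V)\le m$ and $1-t^{-2}\ge1-t^{-1}\ge\mu/(2dm)$. Let $u$ be in the span of $u_1,\dots,u_i$, with $\|u\|=1$. Since $Q_V(u)\le\Lambda$, inequality \eqref{gn} with $D=\R^d$ and $s=2\Lambda$ gives $\|\nabla u\|^2\ge\tau$ for some $\tau=\tau(d,\Psi,m,\Lambda)>0$. The function $\tilde u=t^{-d/2}u(\cdot/t)$ has norm one and
$$Q_{V_t}(\tilde u)=Q_V(u)-(1-t^{-2})\|\nabla u\|^2\le\lambda_i(V)-\frac{\tau\mu}{2dm}.\qedhere$$
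\end{proof}

\section{Existence of optimal potentials in bounded domains}\label{s3}

In this section $\O\subset\R^d$ is a nonempty bounded open set, and \eqref{L} is not assumed. We define $\lambda_i(V;\O)$ as above, with $H_V\cap H^1_0(\O)$ in place of $H_V$. We denote by $\V_m(\O)$ the class of potentials $V\in\V_m$ such that $V=+\infty$ outside $\O$ and $H_V\cap H^1_0(\O)\ne\{0\}$.

\begin{teo}\label{tbounded}
Let $V_n\in\V_m(\O)$ and suppose that $\lambda_i(V_n;\O)\to\ell_i\in[0,+\infty]$ for $i=1,\dots,k$. Then there is $V\in\V_m(\O)$ with $\lambda_i(V;\O)\le\ell_i$ for $i=1,\dots,k$. Consequently $\Phi\big(\lambda_1(V;\O),\dots,\lambda_k(V;\O)\big)$ attains its minimum on $\V_m(\O)$.
\end{teo}

The lack of convexity is handled by a device that is classical in optimal control: we convexify $\Psi$, and then return to $\Psi$ while preserving finitely many integrals. We use two known results.
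\begin{itemize}
\item \emph{Koml\'os' theorem} \cite{komlos}. A bounded sequence in $L^1$ of a probability space has a subsequence whose arithmetic means converge almost everywhere to an integrable function.
\item \emph{Lyapunov's theorem} \cite[Chapter 16]{cesari}. If $A\subset\R^d$ has finite measure, $g\in L^1(A;\R^n)$ and $\vartheta:A\to[0,1]$ is measurable, then $\int_A\vartheta g\,dx=\int_{A'}g\,dx$ for some measurable $A'\subset A$.
\end{itemize}
Let $h:[0,+\infty)\to[0,+\infty]$ be the supremum of the affine functions that lie below $\Psi$ on $[0,+\infty)$.

\begin{lemma}\label{lchord}
If $h(s)<\Psi(s)$, there are $0\le\alpha<s<\beta<+\infty$ such that $h$ is finite and affine on $[\alpha,\beta]$, $h(\alpha)=\Psi(\alpha)$ and $h(\beta)=\Psi(\beta)$.
\end{lemma}

\begin{proof}
Let $c=\inf_{[0,+\infty)}\Psi$, so that $h\ge c$. By right-continuity there are $t>s$ and $a\in\R$ with $h(s)<a<\Psi(t)$. If $0\le r_0\le s$ and $\Psi=+\infty$ on $[0,r_0)$, the affine function
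$$r\mapsto c+(a-c)\frac{t-r}{t-r_0}$$
lies below $\Psi$. The choice $r_0=0$ shows that $h(s)>c$. The choice $r_0=s$ would give $h(s)\ge a$, so $\Psi$ is finite at some point of $[0,s)$. Hence the convex function $h$ is finite near $s$ and has a supporting line $\ell$ at $s$. Its slope is negative, because $\ell\le\Psi$ and $\ell(s)>c$.

The function $g=\Psi-\ell$ is nonnegative and lower semicontinuous, is positive at $s$, and grows at least linearly at infinity. Suppose it has no zero in $[s,+\infty)$. Then it is positive on $[s',+\infty)$ for some $s'<s$, and $g(r)\ge\gamma(r-s')$ on $[0,+\infty)$ for some $\gamma>0$. This gives $h(s)>\ell(s)$, which is false. In the same way, using $\gamma(s'-r)$ with $s'>s$, we find a zero in $[0,s]$. If $\alpha<s<\beta$ are zeros of $g$, then $h=\Psi=\ell$ at $\alpha$ and $\beta$, and $h=\ell$ on $[\alpha,\beta]$ by convexity.
\end{proof}

\begin{prop}\label{pclosure}
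Let $M(V_n)\le m$ and $U_n=(u_{n,1},\dots,u_{n,k})\in(H_{V_n})^k$. Suppose that $\sup_{n,i}Q_{V_n}(u_{n,i})<+\infty$ and that $U_n\to U=(u_1,\dots,u_k)$ in $L^2(\R^d;\R^k)$. Then there is a potential $V$, equal to $+\infty$ on $\{U=0\}$, such that $M(V)\le m$ and
$$Q_V(\xi\cdot U)\le\limsup_{n\to\infty}Q_{V_n}(\xi\cdot U_n)\qquad\hbox{for every }\xi\in\R^k.$$
\end{prop}

\begin{proof}
Up to a subsequence, $U_n\to U$ almost everywhere and weakly in $H^1$. The functions $f_n=V_n|U_n|^2$ are bounded in $L^1(\R^d)$. By Koml\'os' theorem, applied with a Gaussian measure, we may assume that $\frac1N\sum_{n\le N}f_n$ converges almost everywhere to a finite function $f$. On $E=\{U\ne0\}$ we set $W=f/|U|^2$.

For almost every $x\in E$ there is $n_x$ such that $U_n(x)\ne0$, and hence $V_n(x)<+\infty$, for $n\ge n_x$. Since $f_n\ge0$, we have $\frac1N\sum_{n=n_x}^Nc_nf_n(x)\to cf(x)$ for every convergent sequence $c_n\to c$. Therefore, at the point $x$,
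$$\frac1N\sum_{n=n_x}^NV_n\to W,\qquad\frac1N\sum_{n=n_x}^NV_n\,(\xi\cdot U_n)^2\to W\,(\xi\cdot U)^2.$$
The first limit gives $\liminf_N\frac1N\sum_{n\le N}\Psi(V_n)\ge\ell(W)$ for every affine function $\ell\le\Psi$. By Fatou's lemma and the weak lower semicontinuity of the Dirichlet integral,
\be\label{relax}
\begin{aligned}
&\int_Eh(W)\,dx\le m,\\
&\|\nabla(\xi\cdot U)\|^2+\int_EW(\xi\cdot U)^2\,dx\le\limsup_{n\to\infty}Q_{V_n}(\xi\cdot U_n).
\end{aligned}
\ee

Countably many of the open intervals given by Lemma \ref{lchord} cover the set $\{h<\Psi\}$. So we can split $E'=\{x\in E:h(W(x))<\Psi(W(x))\}$ into countably many bounded measurable sets $A$, on each of which
$$W=\vartheta\alpha+(1-\vartheta)\beta,\qquad h(W)=\vartheta\Psi(\alpha)+(1-\vartheta)\Psi(\beta),$$
with constants $\alpha,\beta$ and a measurable function $\vartheta:A\to[0,1]$. Apply Lyapunov's theorem to $g=\big(1,(u_iu_j)_{i,j}\big)$, and set $V=\alpha$ on $A'$ and $V=\beta$ on $A\setminus A'$. Then
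$$\int_A\Psi(V)\,dx=\int_Ah(W)\,dx,\qquad\int_AV(\xi\cdot U)^2\,dx=\int_AW(\xi\cdot U)^2\,dx$$
for all $\xi$. Finally, set $V=W$ on $E\setminus E'$ and $V=+\infty$ outside $E$. The claim follows from \eqref{relax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tbounded}]
Let $j$ be the number of finite $\ell_i$; these are $\ell_1\le\dots\le\ell_j$. If $j=0$, any $V\in\V_m(\O)$ will do. Otherwise let $U_n$ be the vector of the first $j$ eigenfunctions of $V_n$ in $\O$. A subsequence converges in $L^2$ to some $U\in H^1_0(\O;\R^j)$ with orthonormal components. Proposition \ref{pclosure} gives $V\in\V_m(\O)$ with $Q_V(\xi\cdot U)\le\sum_i\ell_i\xi_i^2$. Hence $\lambda_i(V;\O)\le\ell_i$ for $i\le j$, and for $i>j$ there is nothing to prove.

We apply this to a minimizing sequence whose first $k$ eigenvalues have limits. The numbers $\mu_{n,i}=\min\{\lambda_i(V_n;\O),\lambda_i(V;\O)\}$ converge to $\lambda_i(V;\O)$, and so
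\be\label{lsc}
\Phi\big((\lambda_i(V;\O))_i\big)\le\liminf_{n\to\infty}\Phi\big((\mu_{n,i})_i\big)\le\liminf_{n\to\infty}\Phi\big((\lambda_i(V_n;\O))_i\big).
\ee
Thus $V$ is a minimizer.
\end{proof}

\section{Existence of optimal potentials in $\R^d$}\label{s4}

We now turn to problem \eqref{pb}.

\begin{teo}\label{main}
Suppose that $\Psi$ satisfies \eqref{L}. Let $m>0$, $k\ge1$, and let $\Phi$ be lower semicontinuous and nondecreasing in each variable.
\begin{enumerate}[(i)]
\item Problem \eqref{pb} has a solution whose set of finiteness is bounded.
\item If $\Phi$ is strictly increasing, every solution $V$ satisfies $M(V)=m$ and has a bounded set of finiteness. This set is covered by $N$ balls of radius $R$, where $N$ and $R$ depend only on $d$, $\Psi$, $m$, $k$ and an upper bound for $\lambda_k(V)$.
\end{enumerate}
\end{teo}

The function $\Psi(s)=s^{-p}$ satisfies \eqref{L} for every $p>0$. So we obtain Conjectures 1 and 2 of \cite{bgrv}.

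\begin{cor}\label{conj}
For every $d\ge1$, $k\ge1$ and $p>0$ problem \eqref{pbp} has a solution, and every solution equals $+\infty$ outside a ball.
\end{cor}

\subsection{Surgery of potentials}

Theorem \ref{main} rests on the following alternative, which holds for all admissible potentials, optimal or not.

\begin{prop}\label{psurg}
Suppose that $\Psi$ satisfies \eqref{L}, and let $m,\Lambda>0$ and $k\ge1$. There are $N$ and $R$, depending only on $d,\Psi,m,k,\Lambda$, such that for every $V\in\V_m$ with $\lambda_k(V)\le\Lambda$ at least one of the following holds:
\begin{enumerate}[(a)]
\item the set $\{V<+\infty\}$ is covered by $N$ balls of radius $R$;
\item there is $W\in\V_m$ such that $\{W<+\infty\}$ is covered by $N$ balls of radius $R$ and $\lambda_i(W)<\lambda_i(V)$ for all $i=1,\dots,k$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $\lambda_i=\lambda_i(V)$ and $w^2=u_1^2+\dots+u_k^2$, where $u_i$ are the eigenfunctions of $V$.

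\medskip{\it Step 1. Choice of the constants.} Let $c=c(d,\Psi,m,2\Lambda+1)$ be given by Lemma \ref{ldil}, and let $A=\max\{2m,2(\Lambda+1)/c\}$. With $C_d$ as in \eqref{gn}, we set for $j\ge0$
$$\delta_j=2^{-j},\qquad s_j=\frac{4(\Lambda+1)}{\delta_j^2},\qquad\eps_j=\frac{\psi(s_j)}{A\,(C_ds_j)^{1/\theta}},\qquad n_j=\Big\lceil\log_2\frac{\eps_j}{\eps_{j+1}}\Big\rceil.$$
The sequence $\eps_j$ decreases strictly to zero, and $n_j\le d+3+\log_2(1/\psi(s_{j+1}))$. Since $\psi$ is nonincreasing,
$$\int_{s_{j+1}}^{s_{j+2}}\log\frac1{\psi(s)}\,\frac{ds}{s^{3/2}}\ge\frac{\delta_j}{4\sqrt{\Lambda+1}}\log\frac1{\psi(s_{j+1})}.$$
Therefore \eqref{L} gives
\be\label{length}
L:=\sum_{j\ge0}2n_j\delta_j<+\infty.
\ee
This is the only use of \eqref{L} in the proof.

\medskip{\it Step 2. A few cubes carry most of $w^2$.} Let $s=2k\Lambda/\eps_0$ and $E=\{V<s\}$. Then $|E|\le m/\psi(s)$, and the integral of $w^2$ outside $E$ is at most $\eps_0/2$. Tile $\R^d$ by closed unit cubes $P$. If $|E\cap P|\le\sigma$, the H\"older inequality and the Sobolev inequality in $P$ give
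$$\int_{E\cap P}u_i^2\,dx\le C_d'\sigma^\theta\|u_i\|^2_{H^1(P)}.$$
Fix $\sigma$ so that $C_d'\sigma^\theta k(1+\Lambda)=\eps_0/2$. Let $K$ be the union of the cubes with $|E\cap P|>\sigma$, or any one cube if there are none. Then $K$ consists of at most $N=\lceil m/(\sigma\psi(s))\rceil$ cubes, and the integral of $w^2$ outside $K$ is at most $\eps_0$. For $r\ge0$ we define
$$D_r=\{x:\dist(x,K)>r\},\qquad a(r)=\int_{D_r}w^2\,dx,\qquad b(r)=M(V;D_r).$$
Thus $a(0)\le\eps_0$. We put $R=2(L+1+\sqrt d)$ and distinguish two cases, according to whether or not
\be\label{key}
b(r+\delta)\le A\,\delta^{-2}a(r)\qquad\hbox{for all }r\in[0,L]\hbox{ and }\delta\in(0,1].
\ee

\medskip{\it Step 3. If \eqref{key} fails, then (b) holds.} Take $r\in[0,L]$ and $\delta\in(0,1]$ with $b(r+\delta)>A\delta^{-2}a(r)$. Since $b\le m$ and $A\ge2m$, we have $a(r)\le\delta^{-2}a(r)\le1/2$. Let $V'=+\infty$ on $D_{r+\delta}$ and $V'=V$ elsewhere, so that $M(V')\le m-b(r+\delta)$. Let $0\le\eta\le1$ be a $(1/\delta)$-Lipschitz function equal to $1$ outside $D_r$ and to $0$ on $D_{r+\delta}$.

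Fix $i\le k$ and a unit vector $\xi\in\R^i$, and set
$$u=\sum_{l\le i}\xi_lu_l,\qquad f=\sum_{l\le i}(\lambda_i-\lambda_l)\xi_lu_l.$$
Then $|u|\le w$, $|f|\le\Lambda w$ and $\int fu\,dx\ge0$. Moreover $Q_V(u,\varphi)=\int(\lambda_iu-f)\varphi\,dx$ for all $\varphi\in H_V$. By \eqref{ims},
\begin{align*}
Q_{V'}(\eta u)-\lambda_i\|\eta u\|^2&=\int|\nabla\eta|^2u^2\,dx-\int\eta^2fu\,dx\\
&\le\int|\nabla\eta|^2u^2\,dx+\int(1-\eta^2)fu\,dx\le(\Lambda+1)\delta^{-2}a(r).
\end{align*}
Also $\|\eta u\|^2\ge1-a(r)\ge1/2$. So the multiples of the functions $\eta u$ form an $i$-dimensional subspace of $H_{V'}$, and
$$\lambda_i(V')\le\lambda_i+2(\Lambda+1)\delta^{-2}a(r)\le2\Lambda+1.$$
Lemma \ref{ldil} now gives $t\in[1,2]$ such that $W=V'(\cdot/t)\in\V_m$ and
$$\lambda_i(W)\le\lambda_i+2(\Lambda+1)\delta^{-2}a(r)-c\,b(r+\delta)<\lambda_i,\qquad i=1,\dots,k.$$
The set $\{W<+\infty\}$ lies in $t(\R^d\setminus D_{L+1})$, which is covered by $N$ balls of radius $R$.

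\medskip{\it Step 4. If \eqref{key} holds, then (a) holds.} We claim that
\be\label{halve}
r\in[0,L]\quad\hbox{and}\quad a(r)\le\eps_j\qquad\Longrightarrow\qquad a(r+2\delta_j)\le\tfrac12a(r).
\ee
Write $\delta=\delta_j$ and $s=s_j$. Let $0\le\zeta\le1$ be a $(1/\delta)$-Lipschitz function equal to $0$ outside $D_{r+\delta}$ and to $1$ on $D_{r+2\delta}$, and let $v_i=\zeta u_i$. By \eqref{ims} and \eqref{key},
$$\sum_i\|v_i\|^2\le a(r),\qquad\sum_iQ_V(v_i)\le(\Lambda+\delta^{-2})a(r)\le\frac s4\,a(r),\qquad b(r+\delta)\le\frac s4\,A\,a(r).$$
We apply \eqref{gn} to each $v_i$ with $D=D_{r+\delta}$, sum over $i$, and use H\"older's inequality for the sum. We obtain
\begin{align*}
a(r+2\delta)&\le\frac14a(r)+C_d\Big(\frac{sA\,a(r)}{4\psi(s)}\Big)^\theta a(r)^\theta\Big(\frac s4\,a(r)\Big)^{1-\theta}\\
&=\frac14a(r)\Big[1+\Big(\frac{a(r)}{\eps_j}\Big)^\theta\Big],
\end{align*}
which proves \eqref{halve}.

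Let $r_j=\sum_{l<j}2n_l\delta_l\le L$. If $a(r_j)\le\eps_j$, then $n_j$ applications of \eqref{halve} give $a(r_{j+1})\le2^{-n_j}\eps_j\le\eps_{j+1}$. Since $a(0)\le\eps_0$, we get $a(L)\le a(r_j)\le\eps_j$ for all $j$, that is, $a(L)=0$. Then \eqref{key} with $r=L$ and $\delta=1$ gives $b(L+1)=0$. As $\Psi$ is positive on $[0,+\infty)$, this means that $V=+\infty$ almost everywhere in $D_{L+1}$, and (a) follows.
\end{proof}

\begin{cor}\label{cball}
Under the assumptions of Proposition \ref{psurg} there is $R'=R'(d,\Psi,m,k,\Lambda)$ such that, for every $V\in\V_m$ with $\lambda_k(V)\le\Lambda$, some $W\in\V_m$ satisfies $\{W<+\infty\}\subset B_{R'}$ and $\lambda_i(W)\le\lambda_i(V)$ for $i=1,\dots,k$.
\end{cor}

\begin{proof}
By Proposition \ref{psurg} we may assume that $\{V<+\infty\}\subset\bigcup_{n\le N}B_R(x_n)$. The set $\bigcup_{n\le N}B_{R+1}(x_n)$ has at most $N$ connected components $G_l$, each of diameter at most $2N(R+1)$. Choose vectors $y_l$ so that the sets $G_l+y_l$ are disjoint and lie in a ball $B_{R'}$, with $R'$ depending only on $N$ and $R$. Let $W=V(\cdot-y_l)$ on $G_l+y_l$ and $W=+\infty$ elsewhere; then $M(W)=M(V)$. For $u\in H_V$ the function $u\chi_{G_l}=u\min\{1,\dist(\cdot,\R^d\setminus G_l)\}$ belongs to $H_V$. The linear map $u\mapsto\sum_l(u\chi_{G_l})(\cdot-y_l)$ preserves the $L^2$ norm and carries $Q_V$ to $Q_W$. The inequalities for the eigenvalues follow.
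\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $V_n$ be a minimizing sequence. We may assume that $\lambda_i(V_n)\to\ell_i\in[0,+\infty]$ for $i\le k$. We claim that some $V\in\V_m$ with bounded set of finiteness satisfies $\lambda_i(V)\le\ell_i$ for all $i\le k$.

Let $j$ be the number of finite $\ell_i$. The claim is trivial if $j=0$. If $j\ge1$, apply Corollary \ref{cball} with $j$ in place of $k$ and with $\Lambda=\sup_n\lambda_j(V_n)$. We obtain $W_n\in\V_m$, equal to $+\infty$ outside a fixed ball $B_{R'}$, with $\lambda_i(W_n)\le\lambda_i(V_n)$ for $i\le j$. For $\O=B_{R'+1}$ we have $H_{W_n}\subset H^1_0(\O)$, so $\lambda_i(W_n;\O)=\lambda_i(W_n)$. Theorem \ref{tbounded}, applied to a subsequence, gives $V\in\V_m(\O)$ with $\lambda_i(V)\le\lambda_i(V;\O)\le\ell_i$ for $i\le j$. For $i>j$ we have $\ell_i=+\infty$, so the claim is proved. As in \eqref{lsc}, $V$ is a solution of \eqref{pb}. This proves (i).

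Suppose now that $\Phi$ is strictly increasing and that $V$ is any solution. No admissible potential has all of its first $k$ eigenvalues strictly below those of $V$. Hence $M(V)=m$ by Lemma \ref{ldil}, and alternative (b) of Proposition \ref{psurg} is excluded. So (a) holds, which proves (ii).\qed

\section{Necessity of the logarithmic condition}\label{s5}

In this section we study problem \eqref{pb} for the costs $\lambda_1$ and $\lambda_2$ when the integral in \eqref{L} diverges.

\begin{teo}\label{tnec}
Suppose that $\Psi$ does not satisfy \eqref{L}. Then, for every $m>0$:
\begin{enumerate}[(i)]
\item $\lambda_1$ attains its minimum on $\V_m$, and every minimizer is finite almost everywhere in $\R^d$;
\item $\lambda_2$ does not attain its infimum on $\V_m$.
\end{enumerate}
\end{teo}

Together with Theorem \ref{main}, this gives the characterization announced in the introduction.

\begin{cor}\label{ciff}
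The following statements are equivalent:
\begin{enumerate}[(a)]
\item $\Psi$ satisfies \eqref{L};
\item problem \eqref{pb} has a solution for every $m$, $k$ and $\Phi$;
\item for some $m>0$, $\lambda_2$ has a minimizer in $\V_m$;
\item for some $m>0$, $\lambda_1$ has a minimizer in $\V_m$ with bounded set of finiteness.
\end{enumerate}
\end{cor}

\begin{exam}
Let $\Psi(s)=\exp(-\alpha s^\beta)$ with $\alpha,\beta>0$. Then \eqref{L} holds exactly when $\beta<1/2$. In particular, for the constraint $\int e^{-\alpha V}dx\le m$, which is covered in bounded domains by \cite[Theorem 4.1]{bgrv}, there is no optimal potential for $\lambda_2$ in $\R^d$.
\end{exam}

\subsection{Optimal potentials for the first eigenvalue}

The next two lemmas hold whether or not \eqref{L} is satisfied.

\begin{lemma}\label{lfirst}
For every $m>0$, $\lambda_1$ attains its minimum on $\V_m$.
\end{lemma}

\begin{proof}
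Let $V_n$ be a minimizing sequence with first eigenfunctions $u_n\ge0$, and let $u_n^*$ be the symmetric decreasing rearrangement of $u_n$. Define
$$V_n^\#(x)=\inf\big\{s>0\ :\ |\{V_n<s\}|>|B_{|x|}|\big\}.$$
For $s<+\infty$ the set $\{V_n^\#<s\}$ is the ball centered at the origin with measure $|\{V_n<s\}|\le m/\psi(s)$. Hence $M(V_n^\#)=M(V_n)$. We have
$$\int V_nu_n^2\,dx=\int_0^{+\infty}\Big(1-\int_{\{V_n<s\}}u_n^2\,dx\Big)ds,$$
and the same formula holds for $V_n^\#$ and $u_n^*$. So the Hardy--Littlewood and P\'olya--Szeg\H o inequalities \cite{ll} give $Q_{V_n^\#}(u_n^*)\le\lambda_1(V_n)$. Outside the centered ball of measure $m/\psi(s)$, the integral of $(u_n^*)^2$ is at most $\lambda_1(V_n)/s$. By Rellich's theorem a subsequence of $u_n^*$ converges in $L^2(\R^d)$, and Proposition \ref{pclosure} provides a minimizer.
\end{proof}

The first eigenfunction of an optimal potential behaves like a supersolution of $-\Delta+s$, up to an error of order $\sqrt{\Psi(s)}$.

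\begin{lemma}\label{lcomp}
Let $V$ minimize $\lambda_1$ on $\V_m$, let $\lambda=\lambda_1(V)$, and let $u\ge0$ be a first eigenfunction with $\|u\|=1$. Let $D$ be a bounded open set, and let $s\in(0,+\infty)$ with $\Psi(s)<+\infty$. Suppose that $\phi\in H^1(D)$ satisfies
$$\phi\le1,\qquad-\Delta\phi+s\phi\le0\ \hbox{ weakly in }D,\qquad(\phi-u)^+\in H^1_0(D).$$
Then, with a constant $C$ depending only on $d$, $m$ and $\lambda$,
$$u\ge\phi-C|D|^{1/d}\sqrt{(1+|D|)\Psi(s)}\qquad\hbox{a.e. in }D.$$
\end{lemma}

\begin{proof}
Let $\kappa=2\lambda/(dm)$. We first show that, for $0\le\mu<+\infty$,
\be\label{pen}
M(V')\le m+\mu,\quad v\in H_{V'}\qquad\Longrightarrow\qquad Q_{V'}(v)\ge(\lambda-\kappa\mu)\|v\|^2.
\ee
Indeed, let $v\ne0$ and $t^d=1+\mu/m$. The potential $V'(t\,\cdot)$ belongs to $\V_m$. Testing it with $v(t\,\cdot)$ gives $\lambda\|v\|^2\le t^2Q_{V'}(v)$. By convexity $t^{-2}\ge1-2\mu/(dm)$, and \eqref{pen} follows.

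For $\tau\ge0$ let $z_\tau=(\phi-u-\tau)^+\in H^1_0(D)$, extended by zero, and let $A_\tau=\{z_\tau>0\}$. We take $v=u+z_\tau$, and $V'=\min\{V,s\}$ on $A_\tau$, $V'=V$ elsewhere. Then $M(V')\le m+\Psi(s)|A_\tau|$. On $A_\tau$ we have $v=\phi-\tau\le1$, so $1\le\|v\|^2\le1+|D|$. By \eqref{pen},
$$Q_{V'}(v)-Q_V(u)\ge-\gamma^2|A_\tau|,\qquad\hbox{where }\gamma^2=\kappa(1+|D|)\Psi(s).$$
On the other hand, almost everywhere in $A_\tau$,
$$|\nabla v|^2-|\nabla u|^2=2\nabla\phi\cdot\nabla z_\tau-|\nabla z_\tau|^2,\qquad V'v^2-Vu^2\le s(v^2-u^2)\le2s\phi z_\tau.$$
Since $\phi$ is a subsolution, $Q_{V'}(v)-Q_V(u)\le-\|\nabla z_\tau\|^2$. Hence $\|\nabla z_\tau\|^2\le\gamma^2|A_\tau|$ for all $\tau\ge0$.

We conclude by Stampacchia's truncation argument \cite{stamp}. Let $F(\tau)=\int z_\tau\,dx$, so that $F'(\tau)=-|A_\tau|$ for almost every $\tau$. The Sobolev inequality in $W^{1,1}(\R^d)$ gives, with a dimensional constant $S$,
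$$F(\tau)\le S|A_\tau|^{1/d}\int|\nabla z_\tau|\,dx\le S\gamma|A_\tau|^{1+1/d}.$$
Thus $(F^{1/(d+1)})'\le-\frac1{d+1}(S\gamma)^{-d/(d+1)}$ almost everywhere on $\{F>0\}$. Since $F(0)\le S\gamma|D|^{1+1/d}$, the function $F$ vanishes at $\tau=(d+1)S\gamma|D|^{1/d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tnec} (i)]
Existence is given by Lemma \ref{lfirst}. Let $V$ and $u$ be as in Lemma \ref{lcomp}. We prove that $u>0$ almost everywhere; since $Vu^2$ is integrable, $V$ is then finite almost everywhere. Note that $\Psi(s)\to0$ as $s\to+\infty$, because \eqref{L} fails.

\medskip{\it Step 1. A lower bound on one ball.} Let $\bar u=\min\{u,1\}$. After a translation, the origin is a Lebesgue point of $\bar u$ with value $2c>0$. So there are arbitrarily small $\rho$ for which the mean of the trace of $\bar u$ on $\partial B_\rho$ is at least $c$. Let $H$ be the harmonic function in $B_\rho$ with this trace. Then $0\le H\le1$, and by Poisson's formula $H\ge c_dc$ in $B_{\rho/2}$, with $c_d>0$ depending only on $d$. Fix $s>0$ with $\Psi(s)<+\infty$ and set
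$$\phi=H-\frac s{2d}(\rho^2-|x|^2).$$
Then $\phi\le1$, $\Delta\phi=s\ge s\phi$ and $\phi=\bar u\le u$ on $\partial B_\rho$. Lemma \ref{lcomp} gives $u\ge c_dc-O(\rho)$ in $B_{\rho/2}$. Hence there are $r_0>0$ and $\eps_0\in(0,1]$ such that $u\ge\eps_0$ almost everywhere in $B_{r_0}$.

\medskip{\it Step 2. Enlarging the ball.} Fix $R>r_0$. Choose $s_*\ge1$ such that $\Psi(s_*)<+\infty$ and $1/(2\sqrt{s_*})\le r_0/(4d)$. Suppose that $u\ge\eps$ in $B_r$, where $r_0\le r\le R$ and $0<\eps\le1$. For $s\ge s_*$ set $\delta=1/(2\sqrt s)$ and
$$\phi(x)=\eps\Big(1-\frac{|x|-r}{2\delta}\Big)^2\qquad\hbox{in }D=\{r<|x|<r+2\delta\}.$$
Then $\phi\le u$ on $\partial D$ in the sense of traces, and
$$\Delta\phi\ge\frac\eps{2\delta^2}-\frac{(d-1)\eps}{\delta r_0}\ge\frac\eps{4\delta^2}\ge s\phi.$$
We have $\phi\ge\eps/4$ for $|x|\le r+\delta$, and $D\subset B_{R+1}$. So Lemma \ref{lcomp} gives
\be\label{grow}
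u\ge\frac\eps4-C_R\sqrt{\Psi(s)}\qquad\hbox{a.e. in }B_{r+1/(2\sqrt s)},
\ee
with $C_R>0$ independent of $r$, $\eps$ and $s$.

\medskip{\it Step 3. Iteration.} For $n\ge0$ define
$$\eps_n=8^{-n}\eps_0,\qquad s_n=\min\big\{s\ge s_*\ :\ C_R\sqrt{\Psi(s)}\le\eps_{n+1}\big\},\qquad r_{n+1}=r_n+\frac1{2\sqrt{s_n}}.$$
The minimum exists because $\Psi$ is right-continuous and tends to zero. By \eqref{grow}, if $r_n\le R$ and $u\ge\eps_n$ in $B_{r_n}$, then $u\ge\eps_{n+1}$ in $B_{r_{n+1}}$. For $s\ge s_*$, the number of indices $n$ with $s_n\le s$ is at least $\frac1{2\log8}\log(1/\Psi(s))-C'$, where $C'$ does not depend on $s$. Since \eqref{L} fails,
$$\sum_{n\ge0}\frac1{\sqrt{s_n}}=\frac12\int_{s_*}^{+\infty}\#\{n\ :\ s_n\le s\}\,\frac{ds}{s^{3/2}}=+\infty.$$
So $r_n$ exceeds $R$ after finitely many steps, and $u$ is bounded below in $B_R$ by a positive constant. As $R$ is arbitrary, $u>0$ almost everywhere.
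\end{proof}

\subsection{Nonexistence for the second eigenvalue}

We use the Krahn--Szeg\H o splitting, in the form given for potentials in \cite[Proposition 6.1]{bgrv}. The same combination of splitting and positivity was used in \cite{fgl} to prove a nonexistence result for the finite-rank Lieb--Thirring problem.

\begin{proof}[Proof of Theorem \ref{tnec} (ii)]
Let $\lambda_*$ be the minimum of $\lambda_1$ on $\V_{m/2}$, attained at a potential $V_*$ with first eigenfunction $u_*$. Let $\eta_R=\min\{1,(2-|x|/R)^+\}$. Consider the potential that equals a translate of $V_*|_{B_{2R}}$ on each of two disjoint balls of radius $2R$, and $+\infty$ elsewhere. For large $R$ it belongs to $\V_m$. Testing with the two translates of $\eta_Ru_*$ and using \eqref{ims}, we see that its second eigenvalue is at most $\lambda_*+o(1)$ as $R\to+\infty$. Hence $\inf_{\V_m}\lambda_2\le\lambda_*$.

Suppose that the infimum is attained at $V$, and let $u_1\ge0$ and $u_2$ be the first two eigenfunctions of $V$. There are nonzero $v_1,v_2\in H_V$ such that
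$$v_1v_2=0\ \hbox{ a.e.},\qquad Q_V(v_l)\le\lambda_2(V)\|v_l\|^2\quad(l=1,2).$$
Indeed, if $u_2$ changes sign we take $u_2^+$ and $u_2^-$, and test the equation of $u_2$ with them. If it does not, orthogonality forces $u_1u_2=0$, and we take $u_1$ and $u_2$.

Let $V_l=V$ on $\{v_l\ne0\}$ and $V_l=+\infty$ elsewhere. Then $M(V_1)+M(V_2)\le m$, and we may assume $M(V_1)\le m/2$. Since $\lambda_1(V_1)\le\lambda_2(V)\le\lambda_*$, the potential $V_1$ minimizes $\lambda_1$ on $\V_{m/2}$. But $V_1=+\infty$ on the set $\{v_2\ne0\}$, which has positive measure. This contradicts (i).
\end{proof}

\section{Further remarks and open questions}\label{s6}

\begin{oss}
The function $\Psi$ equal to $1$ on $[0,+\infty)$, with $\Psi(+\infty)=0$, satisfies \eqref{L}, and the constraint becomes $|\{V<+\infty\}|\le m$. A quasi-open set $\O$ with $|\O|\le m$ defines the admissible potential equal to $0$ on $\O$ and to $+\infty$ elsewhere, whose eigenvalues do not exceed the Dirichlet eigenvalues of $\O$. Conversely, if $V\in\V_m$ has eigenfunctions $u_i$, the quasi-open set $\bigcup_{i\le k}\{u_i\ne0\}$ has measure at most $m$, and its first $k$ Dirichlet eigenvalues do not exceed those of $V$. So in this case Theorem \ref{main} gives back the existence of bounded optimal shapes proved in \cite{bucur,mp}.
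\end{oss}

\begin{oss}
The monotonicity of $\Psi$ is not a restriction. Let $\Psi$ be lower semicontinuous and satisfy the other assumptions of Section \ref{sintro}. Set $\underline\Psi(s)=\min_{[0,s]}\Psi$, and let $\sigma(s)$ be the first point of $[0,s]$ at which the minimum is attained. Then $\underline\Psi\le\Psi$ satisfies all our assumptions, and $\sigma$ is nondecreasing, hence Borel. For every potential $V$, the potential $\sigma(V)\le V$ has the same set of finiteness as $V$, and $\Psi(\sigma(V))=\underline\Psi(V)$. Thus the problems for $\Psi$ and $\underline\Psi$ have the same infimum, solutions of the first solve the second, and $V\mapsto\sigma(V)$ sends solutions of the second to solutions of the first. Corollary \ref{ciff} therefore holds for $\Psi$, with \eqref{L} imposed on $\underline\Psi$.
\end{oss}

We have not been able to answer the following questions.
\begin{enumerate}[{\bf Question 1)}]
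\item Does Theorem \ref{main}~(i), at least in its existence part, extend to nondecreasing lower semicontinuous functions of the whole spectrum? The constants in Proposition \ref{psurg} depend on $k$, and our proof covers only finitely many eigenvalues.
\item Suppose that \eqref{L} fails. Which costs, other than $\lambda_1$, still admit a minimizer? Can a minimizer of $\lambda_k$, with $k\ge3$, have a bounded set of finiteness?
\item For $\Psi(s)=s^{-p}$ and $k\ge3$, is the set of finiteness of an optimal potential open, and how regular is its boundary?
\end{enumerate}

\end{document}
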